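\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\GC}{\mathcal{C}_1}
\newcommand{\TC}{\mathcal{C}_1^{(2)}}
\newcommand{\Bin}{\operatorname{Bin}}

\title{Percolation on high-girth expanders without sprinkling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Krivelevich, Lubetzky and Sudakov found the asymptotic size and degree distribution of the giant component, and of its 2-core, in supercritical bond percolation on regular expanders of large girth, with an exponentially small probability of error. We give a short, self-contained proof of their theorem that uses neither sprinkling nor Menger's theorem. A martingale estimate, adapted from the uniqueness argument of Aizenman, Kesten and Newman, shows that nearly all vertices of large components lie in a single component, even after any small linear number of edges is deleted. The 2-core is then identified by a deterministic argument.
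\end{abstract}

\section{Introduction}

By a \emph{$(b,d)$-expander} we mean a graph $\cG=(V,E)$ of maximum degree $d$ in which at least $b|U|$ edges leave every set $U\subset V$ with $|U|\leq|V|/2$. We write $G\sim\cG_p$ for the random spanning subgraph that keeps each edge independently with probability $p$, and call an edge \emph{open} if it is kept and \emph{closed} otherwise. A largest component of a graph $H$ is denoted by $\GC(H)$, and $\GC=\GC(G)$. The \emph{2-core} of a graph is its maximal subgraph with all degrees at least $2$, and $\TC$ is the 2-core of $\GC$. The \emph{excess} of a graph is the least number of edges whose removal destroys all its cycles.

Alon, Benjamini and Stacey~\cite{ABS04} proved that on $d$-regular expanders whose girth tends to infinity, the threshold for a component of linear size is $p=1/(d-1)$. Krivelevich, Lubetzky and Sudakov~\cite{KLS20} then determined the asymptotics of this component and of its 2-core. For $\frac1{d-1}<p<1$, let $q$ be the extinction probability of the Galton--Watson tree with offspring law $\Bin(d-1,p)$, that is, the unique root in $[0,1)$ of
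\begin{equation}\label{eq:q}
q=(1-p+pq)^{d-1}\,.
\end{equation}
The purpose of this note is to give a simpler proof of their main theorem.

\begin{maintheorem}[{\cite[Theorem~1]{KLS20}}]\label{thm:main}
Let $d\geq3$ and $\frac1{d-1}<p<1$, and put
\begin{align*}
\theta_1&=1-q(1-p)-pq^2\,, & \eta_1&=\tfrac12pd(1-q^2)\,,\\
\theta_2&=1-q-(d-1)pq(1-q)\,, & \eta_2&=\tfrac12pd(1-q)^2\,.
\end{align*}
Given $\epsilon,b>0$, there are $c,R>0$ with the following property. For every regular $(b,d)$-expander $\cG$ with $n$ vertices and girth at least $R$, with probability at least $1-e^{-cn}$ the graph $G\sim\cG_p$ satisfies
\begin{align*}
\big||V(\GC)|-\theta_1n\big|&<\epsilon n\,, & \big||E(\GC)|-\eta_1n\big|&<\epsilon n\,,\\
\big||V(\TC)|-\theta_2n\big|&<\epsilon n\,, & \big||E(\TC)|-\eta_2n\big|&<\epsilon n\,,
\end{align*}
and the excesses of $\GC$ and $\TC$ are within $2\epsilon n$ of $(\eta_1-\theta_1)n$ and $(\eta_2-\theta_2)n$, respectively.
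\end{maintheorem}

\begin{remark}[degree distributions]
The same proof gives the degree distributions of $\GC$ and $\TC$, also obtained in~\cite{KLS20}; see Theorem~\ref{thm:profile}.
\end{remark}

The proof in~\cite{KLS20} treats the giant by refining the sprinkling argument of~\cite{ABS04}. One percolates at some $p'<p$, merges the large components along short paths supplied by Menger's theorem, and appeals to the continuity of $q$ in $p$. The 2-core is the harder part. It takes a random red/blue coloring of the edges, an expansion estimate for ``thick'' sets in the red graph, and a second sprinkling argument within that graph.

Later work has widened the scope of these results, again by sprinkling. Alimohammadi, Borgs and Saberi~\cite{ABS23} found the size of the giant on locally convergent large-set expanders, and Bencs and Borb\'enyi~\cite{BB26} found it for the random-cluster model on high-girth expanders. Borgs and Zhao~\cite{BZ23} proved a law of large numbers for the 2-core under a weak expansion hypothesis. They start from the result for the giant, and add two rounds of sprinkling and a coloring scheme.

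\subsubsection*{Main techniques.}

We work throughout with one sample of $G$, at the given $p$. When edges are examined one by one, however adaptively, about a $p$-fraction of them turn out to be open. By inclusion--exclusion, the same holds for the edges common to two such explorations. The edges that touch two different components are all closed, so there can only be few of them. This idea is due to Aizenman, Kesten and Newman~\cite{AKN87} and was simplified by Gandolfi, Grimmett and Russo~\cite{GGR88}; see~\cite{Cerf15,Hutchcroft20} for quantitative forms. We apply it to the edges that touch both a union of components $B$ and the $j$-neighborhood of another such union $A$. Induction on $j$ shows that few vertices of $B$ are close to $A$, which is impossible in an expander if both sets have linear size. (This use of the growth of neighborhoods follows the uniqueness proof in~\cite{ABS04}.)

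The resulting bound is exponential, so it survives the deletion of an arbitrary small set of edges. That principle is used in~\cite[\S4]{KLS20} to deduce from Theorem~\ref{thm:main} that the giant has no small separator. Here we reverse the order and use it to find the 2-core. The trees with at least $r$ vertices that hang from the 2-core are attached by at most $n/r$ edges, an observation that also appears in~\cite{BZ23}. Deleting these edges turns the trees into large components, so they contain few vertices in total. Elsewhere, membership in $\GC$ and in $\TC$ can be read off a ball of radius~$r$.

\section{Degree profile of the giant component and its 2-core}

We prove the following more detailed statement. Define the \emph{type} of a vertex $x$ by
\[
\tau(x)=\begin{cases}
0 & \text{if } x\notin V(\GC)\,,\\
1 & \text{if } x\in V(\GC)\setminus V(\TC)\,,\\
\text{the degree of $x$ in $\TC$} & \text{if } x\in V(\TC)\,.
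\end{cases}
\]
Let $\xi\sim\Bin(d,p)$ and, given $\xi$, let $\zeta\sim\Bin(\xi,1-q)$.

\begin{theorem}\label{thm:profile}
Let $d\geq3$, $\frac1{d-1}<p<1$ and $\epsilon,b>0$. There are $c,R>0$ such that for every regular $(b,d)$-expander $\cG$ with $n$ vertices and girth at least $R$, with probability at least $1-e^{-cn}$,
\[
\Big|\tfrac1n\#\{x:\deg_G(x)=k,\ \tau(x)=j\}-\P(\xi=k,\ \zeta=j)\Big|<\epsilon
\qquad\text{for all } 0\leq j,k\leq d\,.
\]
\end{theorem}

To deduce Theorem~\ref{thm:main}, note that $|V(\GC)|$, $|E(\GC)|$, $|V(\TC)|$ and $|E(\TC)|$ are the sums over all vertices of $\mathbf 1_{\tau\geq1}$, $\frac12\deg_G\mathbf 1_{\tau\geq1}$, $\mathbf 1_{\tau\geq2}$ and $\frac12\tau\mathbf 1_{\tau\geq2}$. Since $\zeta\sim\Bin(d,p(1-q))$, equation~\eqref{eq:q} gives
\[
\P(\zeta=0)=q(1-p+pq)\,,\qquad \P(\zeta=1)=dpq(1-q)\,,\qquad \E[\xi\mathbf 1_{\zeta=0}]=dpq^2\,,
\]
and therefore
\[
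\P(\zeta\geq1)=\theta_1\,,\qquad \tfrac12\E[\xi\mathbf 1_{\zeta\geq1}]=\eta_1\,,\qquad
\P(\zeta\geq2)=\theta_2\,,\qquad \tfrac12\E[\zeta\mathbf 1_{\zeta\geq2}]=\eta_2\,.
\]
The four estimates thus follow from Theorem~\ref{thm:profile} with a smaller $\epsilon$. So do those on the excesses, because each excess is within $1$ of the number of edges minus the number of vertices, and $n\geq R$ may be assumed large. Likewise, the densities of the vertices of degree $k$ in $\GC$ and in $\TC$ are $\P(\xi=k)(1-q^k)$ for $k\geq1$ and $\P(\zeta=k)$ for $k\geq2$, respectively, which is~\cite[Theorem~2.1]{KLS20}.

Two textbook facts will be used. The first is that the probability $q_t$ that generation $t$ of the above Galton--Watson tree is empty tends to $q$ as $t\to\infty$ (see~\cite[Ch.~I]{AN72}). The second is the Azuma--Hoeffding inequality (see~\cite[\S2.4]{JLR00}): a martingale $Z_0,\ldots,Z_m$ with $m\leq dn/2$ and $|Z_i-Z_{i-1}|\leq a$ satisfies
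\begin{equation}\label{eq:azuma}
\P\big(|Z_m-Z_0|\geq\delta n\big)\leq2\exp\big(-\delta^2n/(da^2)\big)\qquad\text{for all }\delta>0\,.
\end{equation}

\subsection{The giant component}

Given an integer $r\geq1$, call a connected graph \emph{large} if it has at least $r$ vertices, and \emph{small} otherwise. Let $W_r(H)$ be the set of vertices in the large components of $H$ other than $\GC(H)$.

\begin{proposition}\label{prop:unique}
Let $d\geq 3$, $0<p<1$ and $\epsilon,b>0$. There are $c,C,r_0>0$ such that for every $r\geq r_0$ and every $(b,d)$-expander $\cG=(V,E)$ on $n$ vertices, with probability at least $1-Ce^{-cn}$,
\begin{equation}\label{eq:robust}
|W_r(G\setminus F)|<\epsilon n\qquad\text{for every set $F$ of at most $2n/r$ edges}\,.
\end{equation}
\end{proposition}

\begin{proof}
Put $\alpha=\epsilon/2$. For $X,Y\subset V$, say that a graph on $V$ \emph{splits} $(X,Y)$ if the set of vertices connected to $X$ and the set of vertices connected to $Y$ are disjoint, and each has size at least $\alpha n$.

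\begin{claim}\label{clm:split}
There are $c_0,C>0$, depending only on $\alpha,b,d,p$, such that for all $X,Y\subset V$,
\[ \P\big(G\text{ splits }(X,Y)\big)\leq Ce^{-c_0n}\,. \]
\end{claim}

\begin{proof}
Set $L=\lceil2d/(b\alpha)\rceil$, $M=2(d+3)/p$ and $\delta=\alpha/(2M^L)$. For $S\subset E$, let
\[ \Delta(S)=p|S|-\#\{\text{open edges in }S\}\,. \]
Call a random set $S\subset E$ \emph{explorable} if it is the set of edges examined by a procedure that examines distinct edges one at a time, and uses only the answers so far to choose the next edge or to stop. Each new edge is open with probability $p$ given the past. Hence the running value of $\Delta$, frozen once the procedure stops, is a martingale with increments bounded by $1$, and~\eqref{eq:azuma} gives
\begin{equation}\label{eq:explorable}
\P\big(|\Delta(S)|\geq\delta n\big)\leq2e^{-\delta^2n/d}\qquad\text{for every explorable }S\,.
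\end{equation}

Let $A$ and $B$ be the sets of vertices connected in $G$ to $X$ and to $Y$, and let $A_j$ be the set of vertices within distance $j$ of $A$ in $\cG$. Let $S_j$ be the set of edges of $\cG$ with at least one endpoint in $A_j$, and $T$ the set of those with at least one endpoint in $B$. Breadth-first search from $Y$ shows that $T$ is explorable. So is $S_j$: breadth-first search from $X$ examines $S_0$ and determines $A$, after which we examine the rest of $S_j$. So is $S_j\cup T$: run both procedures, skipping repeated edges. Since
\[ \Delta(S_j\cap T)=\Delta(S_j)+\Delta(T)-\Delta(S_j\cup T)\,, \]
it follows from~\eqref{eq:explorable} that, with probability at least $1-6Le^{-\delta^2n/d}$,
\begin{equation}\label{eq:balanced}
\Delta(S_j\cap T)\leq3\delta n\qquad\text{for all }0\leq j<L\,.
\end{equation}

It remains to show that if~\eqref{eq:balanced} holds then $G$ does not split $(X,Y)$. Suppose that it does, and let $m_j=|A_j\cap B|$, so that $m_0=0$. A vertex of $A_{j+1}\cap B$ lies outside $A$, so it has a $\cG$-neighbor in $A_j$ and is an endpoint of an edge of $S_j\cap T$. Thus $|S_j\cap T|\geq m_{j+1}/2$. An open edge of $S_j\cap T$ has both endpoints in $B$, hence one in $A_j\cap B$, so there are at most $dm_j$ such edges. Now~\eqref{eq:balanced} yields
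\[ \tfrac p2\,m_{j+1}\leq d\,m_j+3\delta n\qquad(0\leq j<L)\,. \]
By induction $m_j\leq M^j\delta n$, and in particular $m_L\leq\alpha n/2$.

For each $j<L$, the set $A_j$ contains $A$ and its complement contains $B\setminus A_L$, so both have at least $\alpha n/2$ vertices. By expansion at least $b\alpha n/2$ edges of $\cG$ leave $A_j$, whence $|A_{j+1}|\geq|A_j|+b\alpha n/(2d)$. Summing over $j<L$ gives $|A_L|\geq|A|+n>n$, a contradiction.
\end{proof}

Suppose that~\eqref{eq:robust} fails for some $F\subset E$. List the large components of $G\setminus F$ as $D_1,D_2,\ldots$ in non-increasing order of size, and let $n_1=|D_1|+|D_3|+\cdots$ and $n_2=|D_2|+|D_4|+\cdots$. Then $n_1\geq n_2\geq n_1-|D_1|$, while $n_2+n_1-|D_1|\geq\epsilon n$. Hence $n_1\geq n_2\geq\alpha n$. Form $X$ by taking one vertex from each odd-indexed component, and $Y$ by taking one from each even-indexed component. Then $G\setminus F$ splits $(X,Y)$, and each of $X,Y,F$ has at most $2n/r$ elements.

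As $|V|,|E|\leq dn$, the bound $\sum_{i\leq k}\binom Ni\leq(eN/k)^k$ shows that there are at most $(edr)^{6n/r}$ such triples $(X,Y,F)$. For a fixed triple, $G\setminus F$ has the law of $G$ conditioned on all edges of $F$ being closed, an event of probability at least $(1-p)^{2n/r}$. By Claim~\ref{clm:split} and a union bound, \eqref{eq:robust} fails with probability at most
\[ (edr)^{6n/r}\,(1-p)^{-2n/r}\,Ce^{-c_0n}\,. \]
Since $c_0$ does not depend on $r$, this is at most $Ce^{-c_0n/2}$ for all $r\geq r_0(\epsilon,b,d,p)$.
\end{proof}

\begin{remark}
Proposition~\ref{prop:unique} requires no regularity, no bound on the girth, and no assumption that $p$ is supercritical. It is the only place where expansion is used.
\end{remark}

\subsection{The 2-core}

Define the \emph{local type} $\tau_r(x)$ to be the number of edges at $x$ that begin a path of length $r$ from $x$ in $G$. The next statement involves no randomness.

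\begin{proposition}\label{prop:local}
Let $d\geq3$, $0<\epsilon<1$ and $1\leq r\leq\epsilon n$. Let $G$ be a graph on $n$ vertices, with degrees at most $d$ and no cycle of length at most $r$, that satisfies~\eqref{eq:robust}. Then $\tau(x)=\tau_r(x)$ for all but at most $3d\epsilon n$ vertices $x$.
\end{proposition}

\begin{proof}
Let $K$ be the 2-core of $G$. By the maximality of $K$, every component of $G-V(K)$ is a tree joined to $K$ by at most one edge. Call the tree \emph{pendant} if there is such an edge. Let $F$ consist of the edges that join the large pendant trees to $K$, so that $|F|\leq n/r$, and call the components of $G\setminus F$ \emph{pieces}. A tree component of $G$ is a single piece. Any other component of $G$ breaks into its large pendant trees and one further piece, made up of its 2-core and its small pendant trees. This last piece contains a cycle, so it is large as well. Thus every large component of $G$ is a union of large pieces. Let $D=\GC(G\setminus F)$ and $W=W_r(G\setminus F)$, so that $|W|<\epsilon n$.

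If $|D|\leq2d\epsilon n$, then the large components of $G$, together with $\GC$, contain at most $|D|+|W|+r\leq3d\epsilon n$ vertices. All other vertices have $\tau=\tau_r=0$, and we are done.

Assume then that $|D|>2d\epsilon n$. We claim that $D$ is not a tree. Otherwise, take a vertex of $D$ all of whose branches have at most $|D|/2$ vertices (a centroid), and let $f$ be the edge leading to its largest branch. Both components of $D\setminus\{f\}$ have at least $(|D|-1)/d\geq\epsilon n\geq r$ vertices, so $F\cup\{f\}$ violates~\eqref{eq:robust}. This proves the claim. Every component of $G$ not containing $D$ is small or lies in $W$, and so has fewer than $\epsilon n$ vertices. Consequently $D\subset\GC$, and $D$ consists of $\TC$ and its small pendant trees. All large pendant trees lie in $W$, so $|F|\leq|W|$.

Discard $W$ and the endpoints in $K$ of the edges of $F$, fewer than $2\epsilon n$ vertices in all. We check that $\tau(x)=\tau_r(x)$ at every remaining vertex $x$. If $x\notin D$, then $x$ lies in a small component of $G$, and $\tau(x)=\tau_r(x)=0$. If $x\in D$, then the edges of $G$ at $x$ are of two kinds.
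\begin{itemize}
\item Exactly $\tau(x)$ of them begin a path from $x$ that ends in $K$: the edges of $K$ at $x$ if $x\in K$, and the edge pointing towards $K$ otherwise. Such a path can be prolonged indefinitely in $K$ without backtracking. The first $r$ steps of the resulting walk form a path, as $G$ has no cycle of length at most $r$. So these edges are counted by $\tau_r(x)$.
\item Each of the others leads away from $K$ into a small tree, which has no room for the $r$ further vertices of a path of length $r$. So these edges are not counted by $\tau_r(x)$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
We may assume that $\epsilon<1$. Let $\pi_r(k,j)$ be the value of $\P(\xi=k,\ \zeta=j)$ when $q$ is replaced by $q_{r-1}$ in the definition of $\zeta$. With $r_0$ as in Proposition~\ref{prop:unique}, fix $r\geq r_0$ so large that $|\pi_r(k,j)-\P(\xi=k,\ \zeta=j)|<\epsilon$ for all $k,j$. Take $R>\max\{2r,r/\epsilon\}$, and note that $n\geq R$ because $\cG$ contains a cycle.

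Since the girth exceeds $2r$, the paths of length at most $r$ from a vertex $x$ in $\cG$ form a ball of radius $r$ in the $d$-regular tree. Each of the $d$ edges at $x$ is open with probability $p$, and the branch beyond it continues it by $r-1$ open edges with probability $1-q_{r-1}$, all independently. Hence
\[ N_{k,j}=\#\{x:\deg_G(x)=k,\ \tau_r(x)=j\} \]
has mean $\pi_r(k,j)n$. Changing the state of one edge affects only the vertices within distance $r-1$ of its endpoints, and so changes $N_{k,j}$ by at most $2d^r$. By~\eqref{eq:azuma} for the edge-exposure martingale, $|N_{k,j}-\pi_r(k,j)n|<\epsilon n$ for all $k,j$, except with exponentially small probability.

By Propositions~\ref{prop:unique} and~\ref{prop:local}, again except with exponentially small probability, replacing $\tau_r$ by $\tau$ changes each $N_{k,j}$ by at most $3d\epsilon n$. This proves the required estimate with $(3d+2)\epsilon$ in place of $\epsilon$ and with failure probability at most $Ce^{-cn}$, where $c,C>0$ depend only on $\epsilon,b,d,p$. To finish, rescale $\epsilon$ and increase $R$ so that $Ce^{-cn}\leq e^{-cn/2}$ for all $n\geq R$.
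\end{proof}

\end{document}
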